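# One Scheduling Policy for All Norms and All Quantiles of Completion Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Scheduling Games on $m$ unrelated machines: each job selects a machine so as to finish early, and each machine follows a publicly known policy. Cohen, Dürr and Thang asked for a single policy that is efficient for the whole class of $\ell_k$-norms of completion times, from the total completion time to the makespan.

We answer this question with a guarantee that refers to no particular social cost. Let $\mathrm{OPT}_s$ be the earliest time by which any schedule can complete $s$ jobs. We compare the $s$-th completion of an equilibrium with $\mathrm{OPT}_s$, for all $s$ at once. Our policies are deterministic and *strongly-local*: a machine sees only the processing times of its own jobs on itself.

First, we design a policy **Quantile** that induces potential games. In every pure Nash equilibrium and for every $s$, the $s$-th completion occurs by time $O(\log m/\log\log m)\cdot\mathrm{OPT}_s$. This factor is optimal, and it bounds the price of anarchy for every quantile and every symmetric norm simultaneously. The same policy has price of anarchy $O(k)$ for every $\ell_k$-norm, and it always has an equilibrium within a constant factor of every $\mathrm{OPT}_s$.

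Second, we design a policy **Auction** that achieves the factor $O(\log m)$ and whose game has a unique coarse correlated equilibrium. Its guarantees therefore also cover mixed equilibria and no-regret learning.

## 1 Introduction

When independent users share a pool of machines, the operator seldom decides where each job goes. The operator only fixes the rules by which a machine treats the jobs it receives. Good rules should lead selfish users to a stable outcome that is nearly as good as a planned one.

Stability is expressed by equilibria. Let $c_j(\mathbf x)$ be the cost of player $j$ in a strategy profile $\mathbf x$. The profile is a *pure Nash equilibrium* if no player can lower its cost by changing strategy alone. A *potential game* is one in which every sequence of such improving moves is finite. A distribution over profiles is a *coarse correlated equilibrium* if $\mathbb E\,c_j(\mathbf x)\le \mathbb E\,c_j(i,\mathbf x_{-j})$ for every player $j$ and every fixed strategy $i$. This last notion includes mixed and correlated equilibria, and it describes the long-run play of no-regret learners.

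Given a social cost, the *price of anarchy* (PoA) compares the worst equilibrium with the optimum, and the *price of stability* compares the best one. Both depend on the social cost chosen. Yet an operator may care about the average completion time, the last completion time and a percentile all at once. Cohen, Dürr and Thang [11] asked whether one policy can be efficient for all $\ell_k$-norms. We show that one policy can be efficient for a much larger class.

### 1.1 Coordination Mechanisms in Scheduling Games

There are $n$ jobs and $m\ge2$ machines. Job $j$ has processing time, or *size*, $p_{ij}>0$ on machine $i$. In a profile $\mathbf x$ it selects a machine $x_j$, and its cost $c_j(\mathbf x)$ is its completion time. Machine $i$ orders jobs by nondecreasing size and breaks ties by local identities, which are part of the instance. We write $\prec_i$ for this order.

A *policy* assigns completion times to the jobs on a machine. It is *local* if it uses only the processing-time vectors of these jobs. It is *strongly-local* if it uses only their sizes on this machine. In both cases it may use the order $\prec_i$ and the number $m$. As in [7, 8, 11], preemption and idle time are allowed. A policy is *feasible* if, for every job $j$, the jobs on its machine that complete by time $c_j$ have total size at most $c_j$.

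Let $c_{(1)}\le\dots\le c_{(n)}$ be the sorted completion times. Define

$$\mathrm{OPT}_s=\min\{t:\ \text{some $s$ jobs can be assigned so that every machine has load at most } t\}.$$

Every schedule satisfies $c_{(s)}\ge \mathrm{OPT}_s$. We say that a profile has *quantile ratio* $\rho$ if

$$c_{(s)}\le\rho\cdot\mathrm{OPT}_s\qquad\text{for all } s=1,\dots,n .$$

Such a profile is within a factor $\rho$ of the optimum for every social cost that is symmetric, nondecreasing and homogeneous of degree one. Examples are the median, every percentile, every $\ell_k$-norm and every other symmetric norm. Moreover, if its schedule is run $\rho$ times faster, then at every moment it has completed at least as many jobs as any schedule at normal speed.

### 1.2 Overview & Contributions

Let $W$ be the Lambert function, defined by $W(x)e^{W(x)}=x$, and put

$$\rho_m=e^{W(\ln m)}=\frac{\ln m}{W(\ln m)}=\Theta\Big(\frac{\log m}{\log\log m}\Big).$$

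Our approach has two parts. The first is to serve jobs in *stages* with geometrically growing deadlines. This costs a constant factor. In return, the exact completion time within a stage becomes a free parameter, which a machine can use as a price.

The second part is a price under which selfish jobs maximize throughput. It comes from a barrier that is exponentially small at low load and blows up at the capacity of the stage. We prove a smooth inequality for this price whose only loss is an additive error below $1/m$ per machine. The number of jobs left unserved is an integer, so the error disappears. This is why we obtain a bound for every single rank $s$.

We prove the following results.

1. Policy **Quantile** is strongly-local and induces potential games. Every pure Nash equilibrium has quantile ratio $O(\rho_m)$, and some equilibrium has quantile ratio $O(1)$. When jobs are small, every equilibrium is within a constant factor (Theorem 4.1). No strongly-local policy has a smaller worst-case order than $\rho_m$ (Theorem 4.4).

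2. A variant that does not even know $m$ has quantile ratio $O(\log m\log\log m)$ (Theorem 4.2).

3. Policy **Auction** is strongly-local and induces potential games with a unique coarse correlated equilibrium. This equilibrium is pure and has quantile ratio $O(\log m)$ (Theorem 4.3).

4. Both **Quantile** and **Auction** have PoA $O(k)$ for every $\ell_k$-norm, although neither depends on $k$ (Theorem 5.1).

| Policy | Equilibria covered | All quantiles and symmetric norms | $\ell_k$-norm, all $k$ at once |
|---|---|---|---|
| **Quantile** | all pure | $O(\log m/\log\log m)$ | $O(\min\{k,\log m/\log\log m\})$ |
| **Quantile** | best pure | $O(1)$ | $O(1)$ |
| **Auction** | all coarse correlated | $O(\log m)$ | $O(\min\{k,\log m\})$ |

*Figure 1: Guarantees of the two policies.*

All of these bounds concern exact equilibria. We do not bound the number of moves needed to reach an equilibrium of **Quantile**. We also leave open whether $O(k)$ can be improved to $O(k/\log k)$ for all $k$ by a single policy.

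### 1.3 Related results

Coordination mechanisms are due to Christodoulou, Koutsoupias and Nanavati [10]. For the makespan on unrelated machines, Immorlica et al. [15] showed that the shortest-first policy SPT induces potential games with PoA $O(m)$. Azar et al. [4] proved that $\Omega(m)$ is unavoidable for strongly-local non-preemptive ordering policies, and gave the first local policies with polylogarithmic PoA.

The local policies ACOORD [7], Balance [11] and DCOORD [8] induce potential games with makespan PoA $O(\log m)$. DCOORD also has constant price of stability and uses no job identities. BCOORD [7] reaches $O(\log m/\log\log m)$, but it does not induce potential games. The versions in [7] that do not know $m$ have PoA $O(m^\varepsilon)$. Abed and Huang [1] proved an $\Omega(\log m/\log\log m)$ lower bound for symmetric policies that satisfy independence of irrelevant alternatives. Blum et al. [6] showed that no-regret play can be polynomially worse than Nash equilibria for the makespan, even on identical machines.

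For the weighted sum of completion times, Cole et al. [12] obtained constant PoA. For $\ell_k$-norms, Cohen, Dürr and Thang [11] proved that SPT has PoA $O(k)$, and that deterministic non-preemptive non-waiting strongly-local policies have PoA $\Omega(k/\log k)$. Bhattacharya et al. [5] analyzed broad classes of policies for these objectives. We know of no earlier policy with a proven polylogarithmic guarantee for all norms at once, or for all quantiles.

Several ingredients come from earlier work. Geometric deadlines, with a throughput problem solved for each, were used in centralized scheduling by Hall et al. [14] and Chakrabarti et al. [9]. See [13] for centralized simultaneous approximation of completion times. Comparing sorted vectors coordinate by coordinate follows Kleinberg, Rabani and Tardos [16].

Exponential prices come from online load balancing [2], and barriers from interior-point methods. Charging marginal contributions is a standard way to obtain a potential, used for example in [8]. Machine-dependent delays that make the equilibrium unique appear in [10], and our greedy description of that equilibrium follows the one for SPT in [15]. Summing deviation inequalities machine by machine is the smoothness method [11, 17].

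### 1.4 Organization

Section 2 proves the smooth inequality. Section 3 defines staged policies and shows that they induce potential games. Section 4 defines **Quantile** and **Auction**, bounds their quantile ratios and gives the lower bound. Section 5 treats the $\ell_k$-norms.

## 2 Smooth Inequalities

Fix $K>0$. Put $\varphi(L)=1-e^{L-K}$, and for $L<K$ define the *price*

$$y(L)=\frac1{e^{K-L}-1}.$$

A direct computation gives, for $L<K$ and $p\ge0$,

$$\frac{\varphi(L+p)}{\varphi(L)}=1-y(L)(e^p-1),\qquad \frac{\varphi(L-p)}{\varphi(L)}=1+y(L)(1-e^{-p}).\tag{1}$$

The next lemma compares what a group of newcomers would pay on a machine with what its current jobs pay.

**Lemma 2.1.** *Let $P>0$, and let $(p_j)$ and $(p^*_j)$ be finite, possibly empty, families of numbers in $(0,P]$. Suppose that $L=\sum_j p_j<K$ and $\sum_j p_j^*\le Ke^{-P}/4$. Then*

$$\sum_j 2\,y(L)\,(e^{p^*_j}-1)\;<\;\sum_j y(L)\,(1-e^{-p_j})+e^{-K/4}.$$

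*Proof.* Let $\theta=(1-e^{-P})/P\le1$. For $0\le p\le P$, concavity gives $1-e^{-p}\ge\theta p$, and convexity gives $e^p-1\le\theta e^Pp$. Hence the first sum exceeds the second by at most $\theta\,y(L)\,(K/2-L)$.

If $L\ge K/2$, this quantity is not positive. Otherwise it is at most $x/(e^x-1)$ with $x=K/2$. Since $e^{x/2}-e^{-x/2}>x$, we have $x/(e^x-1)<e^{-x/2}=e^{-K/4}$. ∎

## 3 Staged Policies

A *staged policy* consists of positive shares $\beta_1,\beta_2,\dots$ with sum at most $1$, and one *rule* for each share. For every integer $r$, called an *epoch*, and every index $a$, there is a *stage* $(r,a)$ of *capacity* $B=\beta_a2^r$. Stages are ordered lexicographically.

Each machine goes through the stages in order. A job is *waiting* until it is served. In stage $(r,a)$, the machine applies rule $a$ to the set $S$ of its waiting jobs. The rule *serves* a subset $X(S)$ of total size at most $B$, and gives each served job a real *key*. A job served in stage $(r,a)$ with key $\kappa$ completes at time

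$$2^{r+1}\Big(2-\frac1{a+\psi(\kappa)}\Big),\qquad\text{where }\ \psi(\kappa)=\frac1{1+e^{-\kappa}}.\tag{2}$$

This time lies in $(2^{r+1},2^{r+2})$ and is strictly increasing in the lexicographic order of $(r,a,\kappa)$. The jobs served on a machine up to epoch $r$ have total size at most $2^{r+1}$, so the policy is feasible.

A stage whose capacity is below the smallest processing time serves nobody. Each rule used below serves all waiting jobs once $B$ is large enough. Thus only finitely many stages matter in any instance.

### 3.1 Existence of equilibria

A stage and a set $U$ of jobs define a *stage game*. Each job of $U$ selects a machine, and the rule is applied on every machine. A job prefers being served to not being served, and a smaller key to a larger one. We write $S_i$ for the set of jobs that select machine $i$, and $X_i$ for its served subset.

We call a rule *regular* if it has the following two properties.

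- **(R1)** Deleting an unserved job from $S$ does not change $X(S)$.
- **(R2)** Some function $\Psi(X_1,\dots,X_m)$, with values in a totally ordered set, strictly increases with every improving move of the stage game.

**Lemma 3.1.** *A staged policy with regular rules has the following properties.*

1. *It induces potential games.*
2. *In every pure Nash equilibrium and at every stage, the waiting jobs form an equilibrium of the stage game.*
3. *There is a pure Nash equilibrium in which, at every stage, the waiting jobs are assigned so as to maximize $\Psi$.*

*Proof.* Let a job $j$ change machine. Let $\sigma$ be the first stage that serves $j$ in either the old or the new profile. By (R1) and induction, all stages before $\sigma$ serve the same sets in both profiles. So the same jobs are waiting at $\sigma$. By (2), the move lowers $c_j$ exactly when it is an improving move in the stage game of $\sigma$. In that case, the vector of the values of $\Psi$ over all stages increases lexicographically. This proves the first claim.

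For the second claim, suppose that a job waiting at $\sigma$ has an improving move in the stage game of $\sigma$, and make this move. Either the job is now served before $\sigma$, or all earlier stages are unchanged. In both cases its completion time decreases.

For the third claim, take a profile $\mathbf x$ whose vector is lexicographically largest. It is an equilibrium. Fix a stage $\sigma$, and reassign the jobs waiting at $\sigma$ arbitrarily, one at a time. Suppose some move is the first to get its job served at a stage $\sigma'$ before $\sigma$. The resulting vector agrees with that of $\mathbf x$ before $\sigma'$ and exceeds it at $\sigma'$, which is impossible. Hence no reassignment changes the stages before $\sigma$. By the choice of $\mathbf x$, no reassignment increases $\Psi$ at $\sigma$. ∎

### 3.2 Two families of rules

**Ordered rules.** Let $f(L,p)$ be integer-valued and nondecreasing in both arguments. Machine $i$ serves the longest $\prec_i$-prefix of $S$ whose total size is at most $B$. A served job $j$ receives the key

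$$f(L_j,p_{ij})+i/m,$$

where $L_j$ is the total size of the served jobs preceding it. Keys on different machines are never equal. If one key is at most another, the same holds for the corresponding values of $f$.

**Value rules.** Machine $i$ gives each set $X$ of jobs a value $v_i(X)\ge0$ that depends only on their sizes. We require that $v_i(\emptyset)>0$, and that $v_i(X)=0$ if the total size of $X$ exceeds $B$. The machine ranks sets by value. It breaks a tie in favor of the set containing the $\prec_i$-first job of the symmetric difference. It serves the best-ranked subset of $S$.

Put $V_i(S)=\max_{X\subseteq S}v_i(X)$. The *gain* of a job $j\in S$ is

$$g_j=V_i(S)/V_i(S-j)\ge1 .$$

A served job receives the key $-g_j$. An unserved job has gain $1$.

**Lemma 3.2.** *Ordered rules and value rules are regular.*

*Proof.* Consider an ordered rule. The first unserved job does not fit after the served ones, and every later job is at least as large. This gives (R1).

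For (R2), associate with each served job the pair consisting of its key and its position among all jobs in the order of its machine. Compare pairs lexicographically. Let $\Psi$ be the set of all these pairs, and call one set larger than another if it contains the least element of their symmetric difference.

Let $j$ improve by moving from $i$ to $i'$, where it receives the key $\kappa$. On $i'$, only the jobs after $j$ are affected. Any such job that is served, before or after the move, is at least as large as $j$ and has at least as much load ahead of it. So its pair is larger than the new pair of $j$.

On $i$, nothing changes if $j$ was unserved. Otherwise only $j$ and the jobs after it are affected. By the same comparison, their keys on $i$ before and after the move are at least the old key of $j$, which exceeds $\kappa$. Hence the new pair of $j$ is the least element of the symmetric difference, and $\Psi$ increases.

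Now consider a value rule. Property (R1) holds because the ranking of sets is fixed. Let $\Psi$ be the lexicographically ordered pair

$$\Big(\prod_i v_i(X_i),\ \sum_i\operatorname{rank}_i(X_i)\Big),$$

where better sets have larger rank. A move that changes the gain of the moving job from $g$ to $g'$ multiplies the product by $g'/g$.

If the job was served, an improving move has $g'>g$. If it was unserved, then $g'\ge1=g$. In that case its old machine serves the same set as before, and its new machine serves a better-ranked set. In both cases $\Psi$ increases. ∎

We use four rules. A rule with parameter $K$ measures sizes in units of $B/K$, so that its capacity is $K$. We write $L(X)$ for the total size of $X$.

- The **queue rule** is the ordered rule with $f(L,p)=\lceil L+p\rceil$.
- The **auction rule** is the ordered rule with $f(L,p)=\lceil\log_2(e^{L+p}-e^L)\rceil$.
- The **packing rule** is the value rule with $v_i(X)=2^{|X|}$ for every set that fits in the capacity.
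- The **barrier rule** with parameters $(K,P)$ is the value rule with $v_i(X)=2^{|X|}\max\{0,\varphi(L(X))\}$ if all jobs of $X$ have size at most $P$ units, and $v_i(X)=0$ otherwise.

In the last two rules, replacing a job by a shorter one never lowers the value. So they too serve a $\prec_i$-prefix, and a machine only has to compare prefixes. All four rules are strongly-local.

## 4 Quantiles of Completion Times

All upper bounds in this section rest on one observation. Let $A^*$ be a set of $s$ jobs, let $U$ be the set of jobs waiting at some stage of epoch $r$, and put $A=A^*\cap U$. Since $|U\setminus A|\le n-s$, we have:

$$\text{if this stage leaves at most } |U\setminus A| \text{ jobs unserved, then } c_{(s)}<2^{r+2}.\tag{3}$$

### 4.1 Policy Quantile

Let $K=4\ln m$. Policy **Quantile** has four stages in each epoch, each with share $1/4$. They use, in order, the queue rule, the packing rule, the barrier rule $(K,W(K/4))$ and the barrier rule $(K,1)$.

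The following lemma is the core of the paper. It holds no matter how many jobs outside $A$ compete for the machines.

**Lemma 4.1.** *Consider the stage game of a barrier rule $(K,P)$ with $K\ge4\ln m$, capacity $B$ and players $U$. Suppose that $A\subseteq U$ has an assignment $\mathbf x^*$ in which all sizes are at most $PB/K$ and all loads are at most $Be^{-P}/4$. Then every equilibrium leaves at most $|U\setminus A|$ jobs unserved.*

*Proof.* We work in units of $B/K$. Fix an equilibrium. Each served set has positive value, so $L(X_i)<K$. Let $y_i=y(L(X_i))$, and define

$$z_j=\begin{cases}y_i(1-e^{-p_{ij}})&\text{if $j$ is served on machine $i$,}\\ 1&\text{if $j$ is unserved.}\end{cases}$$

We first show that every $j\in U$ satisfies

$$z_j\le1\qquad\text{and}\qquad g_j\le2-z_j.\tag{4}$$

This is clear if $j$ is unserved. If $j$ is served on $i$, then (1) gives

$$1\le g_j\le\frac{v_i(X_i)}{v_i(X_i-j)}=\frac2{1+z_j}.$$

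Hence $z_j\le1$, and $2/(1+z)\le2-z$ holds on $[0,1]$. This proves (4).

Next we show that every $j\in A$, with $i=x^*_j$, satisfies

$$z_j\le2y_i(e^{p_{ij}}-1).\tag{5}$$

If $j\in X_i$, this follows from $1-e^{-p}\le e^p-1$. Assume that $j\notin X_i$. We claim that

$$g_j\ge v_i(X_i+j)/v_i(X_i).$$

If $j$ is an unserved job on $i$, the claim holds because $X_i$ has maximum value. If $j$ is on another machine, moving to $i$ would give it the gain $V_i(S_i+j)/V_i(S_i)\ge v_i(X_i+j)/v_i(X_i)$. If this gain exceeded $g_j\ge1$, then $j$ would be served on $i$ and the move would be improving. So the claim holds in both cases.

Since $p_{ij}\le P$, the claim and (1) give $g_j\ge2-2y_i(e^{p_{ij}}-1)$. Together with (4), this proves (5).

Let $D$ be the number of unserved jobs. Sum $z_j$ over $U$, using (5) on $A$ and $z_j\le1$ elsewhere:

$$D+\sum_i\sum_{j\in X_i}y_i(1-e^{-p_{ij}})\;\le\;|U\setminus A|+\sum_i\ \sum_{j\in A:\,x^*_j=i}2y_i(e^{p_{ij}}-1).$$

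Applying Lemma 2.1 on every machine, we obtain

$$D<|U\setminus A|+me^{-K/4}\le|U\setminus A|+1 .$$

As $D$ is an integer, the lemma follows. ∎

**Theorem 4.1.** *Policy* **Quantile** *induces potential games, and the following statements hold.*

1. *Every pure Nash equilibrium has quantile ratio $128\rho_m=O(\log m/\log\log m)$.*
2. *Suppose that some $s$ jobs can be assigned with all loads at most $t$ and all sizes at most $p$. Then every pure Nash equilibrium satisfies $c_{(s)}\le128\max\{et,\ p\ln m\}$.*
3. *Some pure Nash equilibrium has quantile ratio $32$.*

*Proof.* The games are potential games by Lemmas 3.1 and 3.2. By Lemma 3.1, in any equilibrium we may apply Lemma 4.1 to each barrier stage.

For the first statement, let $A^*$ be a set of $s$ jobs that can be assigned with loads at most $t=\mathrm{OPT}_s$. Its sizes in this assignment are also at most $t$. For $P=W(K/4)$ we have $P/K=e^{-P}/4=1/(4\rho_m)$. Hence both hypotheses of Lemma 4.1 hold for $A=A^*\cap U$ as soon as $B=2^r/4\ge4\rho_mt$. Take the least such $r$. Then $2^r<32\rho_mt$, and (3) gives $c_{(s)}<128\rho_mt$.

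For the second statement, use the barrier stage with $P=1$. The hypotheses of Lemma 4.1 hold when $2^r\ge16\max\{et,\ p\ln m\}$. Take the least such $r$ and apply (3).

For the third statement, take the equilibrium in the third claim of Lemma 3.1. In a packing stage, the first coordinate of $\Psi$ is $2$ raised to the number of served jobs. So this stage serves as many waiting jobs as any assignment could. If $2^r/4\ge\mathrm{OPT}_s$, it therefore serves at least $|A^*\cap U|$ jobs. Taking the least such $r$ in (3) gives $c_{(s)}<32\,\mathrm{OPT}_s$. ∎

The second statement gives a constant factor for rank $s$ whenever $\mathrm{OPT}_s$ is attained with sizes at most $\mathrm{OPT}_s/\ln m$.

The knowledge of $m$ can be removed at a small cost.

**Theorem 4.2.** *There is a strongly-local policy, the same on all machines and independent of $m$, that induces potential games in which every pure Nash equilibrium has quantile ratio $O(\log m\log\log m)$.*

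*Proof.* For every $a\ge1$, give the share $1/(a(a+1))$ to the barrier rule $(2^a,W(2^a/4))$. Lemmas 3.1 and 3.2 apply.

Choose $a$ with $4\ln m\le2^a<8\ln m$, and let $P=W(2^a/4)$. Then $e^P\le2\rho_m$. As in the previous proof, Lemma 4.1 applies to stage $(r,a)$ once $2^r\ge4a(a+1)e^P\,\mathrm{OPT}_s$. By (3), the quantile ratio is $O(a^2\rho_m)=O(\log m\log\log m)$. ∎

### 4.2 Policy Auction

Let $K=4\ln m$. Policy **Auction** has two stages in each epoch, each with share $1/4$. They use the queue rule and then the auction rule.

Both rules are ordered. Consequently, completion times on machine $i$ have three properties.

- The completion time of a job depends only on its size and on the jobs that precede it in $\prec_i$.
- Completion times are nondecreasing along $\prec_i$.
- For a fixed set of predecessors, the completion time is nondecreasing in the size of the job.

Indeed, a job of size $p$ is served in the first stage in which $p$ plus the total size $L$ of its waiting predecessors fits in the capacity. Its key is then $f(L,p)+i/m$.

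Consider the following *greedy procedure*, which places the jobs one at a time. For each machine $i$, let $j_i$ be the $\prec_i$-first unplaced job. Let $\gamma_i$ be the time at which $j_i$ would complete on $i$ after the jobs already placed there. Choose the machine with the smallest $\gamma_i$, and place $j_i$ on it. This machine is unique, because keys on different machines differ.

Every job placed on $i$ precedes every unplaced job in $\prec_i$. By the third property, each step therefore achieves the smallest completion time over all ways of appending an unplaced job to a machine.

**Lemma 4.2.** *The greedy profile is a pure Nash equilibrium, and it is the only coarse correlated equilibrium. The procedure places jobs in nondecreasing order of completion time.*

*Proof.* Consider a step that places $j_i$ on $i$. Take any profile in which the previously placed jobs are on their greedy machines. By the three properties, every unplaced job on a machine $i'$ completes at time at least $\gamma_{i'}$. Job $j_i$ completes at exactly $\gamma_i$ if it selects $i$.

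Since $\gamma_i<\gamma_{i'}$ for all $i'\ne i$, machine $i$ is strictly best for $j_i$, whatever the other unplaced jobs do. This shows that the greedy profile is an equilibrium, and it proves the statement about the order.

Now take a coarse correlated equilibrium. Assume inductively that the previously placed jobs select their greedy machines with probability one. If $j_i$ selected another machine with positive probability, then always selecting $i$ would strictly lower its expected cost. Hence $j_i$ selects $i$ with probability one. ∎

**Lemma 4.3.** *In the greedy profile, let $U$ be the set of jobs waiting at an auction stage of capacity $B$. If $A\subseteq U$ has an assignment $\mathbf x^*$ with loads at most $B/(5K)$, then the stage serves at least $|A|$ jobs.*

*Proof.* We work in units of $B/K$, so the loads of $\mathbf x^*$ are at most $1/5$. Follow the procedure from the moment when the unplaced jobs are exactly those of $U$. We prove by induction on $d\le|A|$ that the next $d$ jobs are served in this stage, and that the loads $L_i$ they create satisfy $\sum_ie^{L_i}\le2m$. The case $d=0$ is clear.

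Assume the statement for $d-1$, and consider any of the first $d$ steps. Before this step, the loads $\Lambda_i$ in this stage are at most $\ln(2m)\le K-1/5$, and some job of $A$ is unplaced.

Take any unplaced $b\in A$, and let $i=x^*_b$. Appended to $i$, job $b$ would be served in this stage at the latest. The job $j$ actually placed completes no later than $b$ would, and it belongs to $U$. So $j$ is served in this stage, and its value of $f$ is at most $f(\Lambda_i,p_{ib})$. By the definition of $f$, placing $j$ increases $\sum_{i'} e^{\Lambda_{i'}}$ by at most

$$2e^{\Lambda_i}(e^{p_{ib}}-1)\le2e^{L_i}(e^{p_{ib}}-1).$$

We choose a different $b$ for each of the $d$ steps. If $j\in A$, take $b=j$. For the other steps, take distinct jobs of $A$ that are not among the $d$ placed jobs. There are enough of these because $d\le|A|$. Summing over the steps, and using the superadditivity of $e^p-1$, we get

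$$\sum_i(e^{L_i}-1)\le2(e^{1/5}-1)\sum_ie^{L_i}\le\frac12\sum_ie^{L_i}.$$

Thus $\sum_ie^{L_i}\le2m$, which completes the induction. ∎

**Theorem 4.3.** *Policy* **Auction** *induces potential games. Each of them has a unique coarse correlated equilibrium. This equilibrium is pure and has quantile ratio $640\ln m$.*

*Proof.* The first two statements follow from Lemmas 3.1, 3.2 and 4.2. Let $A^*$ be a set of $s$ jobs attaining $\mathrm{OPT}_s$. Lemma 4.3 applies to $A^*\cap U$ when $2^r/4\ge5K\cdot\mathrm{OPT}_s$. Taking the least such $r$ in (3) gives $c_{(s)}<640\ln m\cdot\mathrm{OPT}_s$. ∎

### 4.3 Lower bounds of the PoA

The factor in Theorem 4.1 is already necessary for the last quantile. The proof is a routine adaptation of the tree instances known for restricted machines [1, 3]. We include it because the hypotheses of [1] differ from ours.

**Theorem 4.4.** *Consider any deterministic strongly-local policy, possibly different on each machine, that uses job identities only through the orders $\prec_i$. If $e\cdot D!\le m$, then some instance with $\mathrm{OPT}_n=1$ has a pure Nash equilibrium of makespan at least $D$. Hence the PoA for the makespan is $\Omega(\log m/\log\log m)$.*

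*Proof.* Let $T_i(d)$ be the largest completion time on machine $i$ when it holds $d$ jobs of size $1$. For $d=D,D-1,\dots,1$ in turn, form *level* $d$ from the $D!/d!$ unused machines with the smallest values $T_i(d)$. Form level $0$ from $D!$ further machines. In total, fewer than $e\cdot D!$ machines are used.

Put $d$ jobs on each machine of level $d$. Give each of these jobs its own *partner* machine in level $d-1$. A job has size $1$ on its machine and on its partner. Elsewhere its size exceeds all completion times in this profile. Sending every job to its partner gives makespan $1$.

A job on a machine $u$ of level $d$ has cost at most $T_u(d)$. Its partner $v$ holds $d-1$ jobs, and $T_v(d)\ge T_u(d)$ by the choice of the levels. Choose the tie-breaking order of $v$ so that this job, on moving to $v$, would complete at time $T_v(d)$. Each machine is the partner of at most one job, so these choices are compatible.

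The profile is therefore an equilibrium, and the machine of level $D$ has load $D$. ∎

For quantiles, the two kinds of information we use are also necessary. Suppose that only one machine is usable.

- Without tie-breaking, $n$ identical jobs all complete together, so $c_{(1)}\ge n\cdot\mathrm{OPT}_1$.
- If a deterministic policy cannot see sizes in advance and no job completes, then some job has received at most $1/2$ unit of processing by time $n/2$. Give this job size $1$ and make all others huge. Then $c_{(1)}>(n/2)\cdot\mathrm{OPT}_1$.

## 5 $\ell_k$-norms of Completion Times

For small $k$, the queue stages improve on the bounds of Section 4. They imitate SPT, and make the number of waiting jobs decay geometrically. Throughout this section, $K=4\ln m$.

**Lemma 5.1.** *Consider the stage game of the queue rule with capacity $B$ and players $U$. Let $h$ be an integer with $1\le h\le K/2$. If $A\subseteq U$ has an assignment $\mathbf x^*$ with loads at most $B/(6h)$, then every equilibrium leaves at most $2|U\setminus A|+2^{-h}|U|$ jobs unserved.*

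*Proof.* We work in units of $B/K$. Put $t=K/(6h)$ and $\Delta=3t+1$, so that $h\Delta\le K$. For a job $j$ served on machine $i$, let $\lambda_j=L_j+p_{ij}$. For an unserved job, let $\lambda_j=\infty$. Let $N(\tau)$ be the number of jobs with $\lambda_j>\tau$.

Fix $\tau\ge0$ with $\tau+\Delta\le K$, and call a job *late* if $\lambda_j>\tau+\Delta$. For a machine $i$, let $\lambda_{ij}$ be $p_{ij}$ plus the total size of the jobs of $X_i$ that precede $j$ in $\prec_i$. We claim that every late job $j$ satisfies

$$\lambda_{ij}>\tau+3t\qquad\text{for all } i.\tag{6}$$

This is clear if $\lambda_{ij}>K$, so suppose that $\lambda_{ij}\le K$. Then no unserved job of $i$ precedes $j$, since otherwise the first unserved job of $i$ would also fit. Thus $j$ would be served on $i$, with $f$-value $\lceil\lambda_{ij}\rceil$. By the equilibrium condition, $j$ is served and $\lceil\lambda_j\rceil\le\lceil\lambda_{ij}\rceil$. Hence $\lambda_{ij}>\lambda_j-1>\tau+3t$, which proves (6).

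Suppose that $\mathbf x^*$ assigns $d\ge1$ late jobs of $A$ to machine $i$. The shortest of them, say $j$, has $p_{ij}\le t/d$. By (6), the jobs of $X_i$ preceding $j$ have total size greater than $\tau+2t$, and each has size at most $t/d$. Those with $\lambda$-value at most $\tau$ have total size at most $\tau$. So at least $2d$ jobs of $X_i$ have $\lambda$-value greater than $\tau$.

Summing over the machines gives $2\big(N(\tau+\Delta)-|U\setminus A|\big)\le N(\tau)$, that is,

$$N(\tau+\Delta)\le|U\setminus A|+\tfrac12N(\tau).$$

Iterate this $h$ times from $N(0)=|U|$. Every unserved job is counted in $N(h\Delta)$, so the lemma follows. ∎

**Theorem 5.1.** *Under* **Quantile** *and under* **Auction***, every pure Nash equilibrium satisfies, simultaneously for all real $k\ge1$,*

$$\Big(\sum_jc_j^k\Big)^{1/k}\le O(k)\cdot\Big(\sum_s\mathrm{OPT}_s^k\Big)^{1/k}.$$

*Consequently, the PoA for the $\ell_k$-norm is $O(\min\{k,\log m/\log\log m\})$ under* **Quantile***. It is $O(\min\{k,\log m\})$ under* **Auction***, also for coarse correlated equilibria.*

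*Proof.* Let $h=\lceil k\rceil+1\le3k$. If $h>K/2$, then $\ln m=O(k)$, and Theorems 4.1 and 4.3 already give the bound. So assume that $h\le K/2$.

Let $n_r$ be the number of jobs still waiting after the queue stage of epoch $r$. Let $R(t)$ be the number of indices $s$ with $\mathrm{OPT}_s>t$. All but $R(t)$ jobs can be assigned with loads at most $t$. At most $n_{r-1}$ jobs enter the queue stage of epoch $r$, whose capacity is $2^r/4$. Lemmas 3.1 and 5.1 therefore give

$$n_r\le2R\Big(\frac{2^r}{24h}\Big)+2^{-h}n_{r-1}.$$

Let $Z=\sum_{r\in\mathbb Z}2^{rk}n_r$. This sum is finite, because $n_r\le n$ always and $n_r=0$ for large $r$. Multiply the last inequality by $2^{rk}$ and sum over $r$. Since $2^{k-h}\le1/2$, we obtain

$$Z\le4\sum_r2^{rk}R\Big(\frac{2^r}{24h}\Big)=4\sum_s\ \sum_{r:\,2^r<24h\,\mathrm{OPT}_s}2^{rk}\le8(24h)^k\sum_s\mathrm{OPT}_s^k .$$

A job served in epoch $r+1$ is counted in $n_r$ and completes before time $2^{r+3}$. Hence $\sum_jc_j^k\le8^kZ$. Taking $k$-th roots proves the inequality, with factor $1536h=O(k)$.

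Every schedule has $\ell_k$-norm at least $(\sum_s\mathrm{OPT}_s^k)^{1/k}$. The remaining statements now follow from Theorems 4.1 and 4.3. ∎

## References

[1] F. Abed and C.-C. Huang. Preemptive coordination mechanisms for unrelated machines. *ESA*, 2012.

[2] J. Aspnes, Y. Azar, A. Fiat, S. Plotkin and O. Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. *Journal of the ACM*, 1997.

[3] B. Awerbuch, Y. Azar, Y. Richter and D. Tsur. Tradeoffs in worst-case equilibria. *Theoretical Computer Science*, 2006.

[4] Y. Azar, L. Fleischer, K. Jain, V. Mirrokni and Z. Svitkina. Optimal coordination mechanisms for unrelated machine scheduling. *Operations Research*, 2015.

[5] S. Bhattacharya, S. Im, J. Kulkarni and K. Munagala. Coordination mechanisms from (almost) all scheduling policies. *ITCS*, 2014.

[6] A. Blum, M. Hajiaghayi, K. Ligett and A. Roth. Regret minimization and the price of total anarchy. *STOC*, 2008.

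[7] I. Caragiannis. Efficient coordination mechanisms for unrelated machine scheduling. *Algorithmica*, 2013. arXiv:1107.1814.

[8] I. Caragiannis and A. Fanelli. An almost ideal coordination mechanism for unrelated machine scheduling. *Theory of Computing Systems*, 2019. arXiv:1605.04674.

[9] S. Chakrabarti, C. Phillips, A. Schulz, D. Shmoys, C. Stein and J. Wein. Improved scheduling algorithms for minsum criteria. *ICALP*, 1996.

[10] G. Christodoulou, E. Koutsoupias and A. Nanavati. Coordination mechanisms. *Theoretical Computer Science*, 2009.

[11] J. Cohen, C. Dürr and Nguyen Kim Thang. Smooth inequalities and equilibrium inefficiency in scheduling games. arXiv, 2012.

[12] R. Cole, J. Correa, V. Gkatzelis, V. Mirrokni and N. Olver. Decentralized utilitarian mechanisms for scheduling games. *Games and Economic Behavior*, 2015.

[13] S. Gupta, J. Moondra and M. Singh. Balancing notions of equity: trade-offs between fair portfolio sizes and achievable guarantees. arXiv:2311.03230.

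[14] L. Hall, A. Schulz, D. Shmoys and J. Wein. Scheduling to minimize average completion time: off-line and on-line approximation algorithms. *Mathematics of Operations Research*, 1997.

[15] N. Immorlica, L. Li, V. Mirrokni and A. Schulz. Coordination mechanisms for selfish scheduling. *Theoretical Computer Science*, 2009.

[16] J. Kleinberg, Y. Rabani and É. Tardos. Fairness in routing and load balancing. *Journal of Computer and System Sciences*, 2001.

[17] T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM*, 2015.
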